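\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{theorem}[conj]{Theorem}
\newtheorem{proposition}[conj]{Proposition}
\newtheorem{lemma}[conj]{Lemma}
\newtheorem{corollary}[conj]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[conj]{Definition}
\newtheorem{remark}[conj]{Remark}

\begin{document}

\title{Modular flats, $h$-vectors of supersolvable matroids\\ and pure $O$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Stanley's pure $O$-sequence conjecture for all supersolvable matroids, and in particular for all chordal graphs. We also prove it for every graph obtained by gluing coned graphs along cliques. The proof constructs pure order ideals for all contractions of the matroid at once, nested according to the lattice of flats.
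\end{abstract}

\section{Introduction}

A finite nonempty set of monomials that is closed under taking divisors is called an \newword{order ideal}. It is \newword{pure} when its maximal members share one degree. The numbers of monomials of degree $0,1,2,\ldots$ in a pure order ideal form a \newword{pure $O$-sequence}. In 1977 Stanley proposed the following.

\begin{conj}[\cite{St77}]\label{conj:stanley}
For every matroid, the $h$-vector of the complex of independent sets is a pure $O$-sequence.
\end{conj}

The conjecture is known for cographic matroids \cite{Me}, lattice path matroids \cite{Sch}, cotransversal matroids \cite{Oh}, positroids \cite{HLO}, paving matroids \cite{MNRV}, internally perfect matroids \cite{Da} and truncations \cite{CKV}. It is also known in rank at most four \cite{HSZ,KS} and in corank two \cite{DKK}. For graphs it was proved in the coned, biconed and triconed cases \cite{Ko,Bi,Tri}, where the graph is dominated by a path with at most three vertices. The cycle systems of Corry, Dochtermann, McClain, Perkinson and Yi \cite{CS} give a common proof for cographic matroids, coned graphs and $K_{3,3}$-minor-free graphs, but they exist only for regular matroids \cite{Reg}. Recently Oh \cite{Oh26} gave a more flexible sufficient condition, which recovers several of these results and covers the Petersen and Wagner graphs.

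We prove the conjecture for the supersolvable matroids, another class introduced by Stanley \cite{St72}. It contains the cycle matroids of chordal graphs \cite{St72}, the projective geometries, the Dowling geometries \cite{Do} and the matroids of fiber-type hyperplane arrangements \cite{Te}. We also prove it for a class of graphs containing both the chordal and the coned graphs. To our knowledge the conjecture was open already for chordal graphs. These can have arbitrarily large radius and arbitrarily large complete subgraphs at the same time. We do not settle the conjecture for all matroids, or for all graphs, and our classes do not contain the cotransversal matroids.

The usual obstacle to an inductive proof is that the order ideals of different minors need not fit inside one another. We make this fit part of the induction. To every flat $F$ we attach a pure order ideal for the contraction by $F$, and larger flats get smaller order ideals. We then show that such a family can be lifted from a suitable modular flat to the whole matroid. The key point is that an element of $F$ becomes a loop, so its variable is free to record the choice of a different element.

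Two ingredients come from earlier work. Sorting bases by their part outside a fixed spanning set is the approach of Klee and Samper \cite{KS}. Recording the root of a tree by squaring one of its edges goes back to Kook \cite{Ko}; see also \cite{Bi,CS}.

Section 2 recalls what we need about $h$-vectors and states the main results. Section 3 treats modular flats and introduces framings. Section 4 attaches monomials to a framing. Section 5 assembles the order ideals and ends with an example.

\section{Preliminaries on matroids}

Our reference for matroids is \cite{Ox}. Throughout, $M$ is a matroid on a finite set $E$, with rank function $r$ and closure operator $\cl$. For $W\subseteq E$ we keep $E$ as the ground set of the contraction $M/W$. Thus its rank function is $Y\mapsto r(W\cup Y)-r(W)$, and the elements of $\cl(W)$ are its loops.

We encode the $h$-vector as the polynomial
$$h(M)=\sum_i h_it^i=t^{r(E)}\,T_M(1/t,1),$$
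where $T_M$ is the Tutte polynomial \cite{Bj}. This polynomial equals $1$ in rank zero. It is multiplicative over direct sums, and it does not change when a loop or a coloop is deleted. If $e$ is neither a loop nor a coloop, then
\begin{equation}\label{eq:dc}
h(M)=h(M\setminus e)+t\,h(M/e).
\end{equation}

\begin{lemma}\label{lem:expand}
Suppose that $Q\subseteq E$ and that $E\setminus Q$ spans $M$. Then
$$h(M)=\sum_{S}t^{|S|}\,h\big((M/S)|(E\setminus Q)\big),$$
where $S$ runs over the independent subsets of $Q$.
\end{lemma}

\begin{proof}
We use induction on $|Q|$, the case $Q=\emptyset$ being trivial. An element $e\in Q$ is not a coloop. If it is a loop, delete it. Otherwise apply \eqref{eq:dc}, noting that $E\setminus Q$ spans both minors.
\end{proof}

A flat $X$ is \newword{modular} if
$$r(X)+r(Z)=r(X\cup Z)+r(X\cap Z)\qquad\text{for every flat }Z.$$
The matroid $M$ is \newword{supersolvable} if it has a chain of modular flats $X_0\subset X_1\subset\cdots\subset X_d=E$ with $r(X_i)=i$. Loops and parallel elements are allowed. Here is our main result.

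\begin{theorem}\label{thm:ss}
The $h$-vector of every supersolvable matroid is a pure $O$-sequence. In particular, Conjecture~\ref{conj:stanley} holds for the cycle matroid of every chordal graph.
\end{theorem}

For graphs we can go further. A simple graph is \newword{coned} if some vertex, called an apex, is adjacent to all the others. To \newword{glue} a graph onto another one along a clique is to identify a nonempty clique of the first with a clique of the same size in the second, keeping the edges of that clique.

\begin{theorem}\label{thm:graphs}
Let $\Gamma$ be obtained from a single vertex by repeatedly gluing on coned graphs along cliques. Then the $h$-vector of the cycle matroid of $\Gamma$ is a pure $O$-sequence.
\end{theorem}

Gluing on one coned graph gives Kook's theorem \cite{Ko}. Gluing on complete graphs gives all connected chordal graphs. In both theorems, no variable will appear with an exponent larger than $2$.

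\section{Modular flats and framings}

We start with two standard properties of modular flats; see \cite{Br} for the general theory. We include the short proofs.

\begin{lemma}\label{lem:mod}
If $X$ is a modular flat and $Z$ is a flat, then $(M/Z)|X=(M|X)/(Z\cap X)$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ and $Y'=Y\cup(Z\cap X)$. Submodularity for $Z$ and $Y'$ gives
$$r(Z\cup Y)-r(Z)\le r(Y')-r(Z\cap X).$$
Submodularity for $Z\cup Y$ and $X$ gives $r(Z\cup Y)+r(X)\ge r(Z\cup X)+r(Y')$. Since $X$ is modular, this is the reverse inequality.
\end{proof}

\begin{lemma}\label{lem:conn}
If $M$ is connected and $X$ is a modular flat, then $M|X$ is connected.
\end{lemma}

\begin{proof}
Suppose that $M|X$ is the direct sum of its restrictions to nonempty sets $X'$ and $X''$. Choose a circuit $C$ of $M$ that meets both, and an element $c\in C\cap X'$. Put $Z=\cl(C\setminus X)$. Then $c$ is spanned by $Z$ and $(C\cap X)\setminus c$. By Lemma~\ref{lem:mod}, it is spanned by $Z\cap X$ and $(C\cap X)\setminus c$. Because of the direct sum, it is spanned by $Z\cap X'$ and $(C\cap X')\setminus c$. Hence $C\setminus X''$ is dependent, which is impossible for a proper subset of a circuit.
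\end{proof}

Now let $X$ be a flat and let $J$ be a basis of $M/X$. We call the elements of $J$ \newword{joints}, and we put $R=E\setminus(X\cup J)$. For $e\in R$, there is a unique smallest set $J'\subseteq J$ with $e\in\cl(X\cup J')$. Its members are the \newword{ends} of $e$. There is at least one end, because $X$ is a flat. For each $e\in R$ we fix one end $j(e)$, and for $D\subseteq R$ we write $j(D)=\{j(e):e\in D\}$.

\begin{definition}\label{def:framing}
The pair $(X,J)$ is a \newword{framing} of $M$ if the following hold.
\begin{itemize}
\item[(F1)] The flat $X$ is modular.
\item[(F2)] Each $e\in R$ either has one end, or has two ends and forms a circuit of $M$ with them.
\item[(F3)] If $F\subseteq G$ are flats and $D\subseteq R\cap(G\setminus F)$ satisfies $r(G\cup j(D))=r(G)+|D|$, then $D$ is independent in $M/F$.
\end{itemize}
\end{definition}

Assume (F2), and let $A\subseteq R$. The elements of $A$ with two ends are the edges of a graph on the vertex set $J$. We call the vertex sets of its connected components the \newword{components} of $A$. They partition $J$. For a component $K$, let $A_K$ be the set of elements of $A$ whose ends lie in $K$. Following a path in this graph and using (F2) at each step, we see that
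\begin{equation}\label{eq:par}
\cl(W\cup j)=\cl(W\cup j')\quad\text{if $A\subseteq\cl(W)$ and $j,j'$ lie in one component of $A$.}
\end{equation}

\begin{lemma}\label{lem:examples}
In each of the following cases, $(X,J)$ is a framing of $M$.
\begin{enumerate}
\item[(a)] $X$ is a modular hyperplane, and $J$ consists of one element outside $X$.
\item[(b)] $M$ has no loops, $X=\emptyset$, and $J$ is a basis whose fundamental circuits have at most three elements.
\item[(c)] $M$ is the cycle matroid of a simple graph $\Gamma$ with vertex set $V\sqcup U$. The induced subgraph $\Gamma[V]$ is connected. The neighbors of $U$ in $V$ form a clique, and some $p\in V$ is adjacent to every vertex of $U$. Here $X$ is the edge set of $\Gamma[V]$, and $J=\{pu:u\in U\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Conditions (F1) and (F2) are clear. In (F3) the rank condition forces $|D|\le1$, and an element outside $F$ is not a loop of $M/F$.

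(b) Again only (F3) needs an argument. Let $K_1,\ldots,K_s$ be the components of $G\cap R$. Every element of $G$ lies in one of the flats $\cl(K_i)$, and the ranks of these flats add up to $r(E)$. So $M|G$ is the direct sum of its restrictions to the sets $G\cap\cl(K_i)$. By \eqref{eq:par} and the rank condition, each summand contains at most one element of $D$. That element is not in the flat $F$. Hence $D$ is independent in $M/F$.

(c) The set $X$ is a flat, and $J$ is a basis of $M/X$. Let $Z$ be a flat, viewed as a spanning subgraph of $\Gamma$, and let $c$ be the number of its connected components contained in $U$. Consider a path in $Z$ that joins two vertices of $V$ and has all its interior vertices in $U$. Its endpoints are adjacent, and the edge between them belongs to $Z\cap X$. So two vertices of $V$ are connected in $Z$ exactly when they are connected in $Z\cap X$. Counting connected components gives
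$$r(Z)-r(Z\cap X)=|U|-c=r(Z\cup X)-r(X),$$
which is (F1).

An edge $uu'$ inside $U$ forms a triangle with $pu$ and $pu'$. An edge of $R$ from $u\in U$ to $V$ has $pu$ as its only end. This gives (F2).

For (F3), suppose that $D$ is dependent in $M/F$. It contains no loop of $M/F$, so some cycle of $\Gamma$ inside $F\cup D\subseteq G$ contains two distinct edges $e,e'\in D$. Write $j(e)=pu$ and $j(e')=pu'$, so that $u$ is an endpoint of $e$ and $u'$ is an endpoint of $e'$. Then $u$ and $u'$ are connected in $G$, and so $\cl(G\cup j(e))=\cl(G\cup j(e'))$. This contradicts the rank condition.
\end{proof}

\section{Admissible monomials of a framing}

In this section we fix a framing $(X,J)$ of $M$ and a linear order on $R$. We introduce a variable $x_e$ for each $e\in R$, and write $x_S=\prod_{e\in S}x_e$. The joints get no variables.

For $A\subseteq R$, let $T(A)$ be the greedy basis of $A$ in $M/X$:
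$$T(A)=\big\{e\in A:\ e\notin\cl(X\cup\{f\in A:f<e\})\big\}.$$
It is immediate from this formula that
\begin{equation}\label{eq:greedy}
T(A)\cap A'\subseteq T(A')\qquad\text{for }A'\subseteq A.
\end{equation}

\begin{definition}\label{def:adm}
Let $F$ be a flat. A monomial $m$ is \newword{$F$-admissible} if $m=x_Sx_D$, where
\begin{itemize}
\item[(A1)] $S\subseteq R\setminus F$;
\item[(A2)] $D\subseteq T(A)$, where $A=S\cup(F\cap R)$;
\item[(A3)] the flat $Z_F(m)=\cl(F\cup S\cup j(D))$ has rank $r(F)+|S|+|D|$.
\end{itemize}
\end{definition}

The monomial $m$ and the flat $F$ determine $S$ and $D$. Indeed $D\setminus F\subseteq S$, so $S$ consists of the elements outside $F$ whose variables divide $m$, and then $x_D=m/x_S$. Note also that $|S|+|D|=\deg m$, and that $1$ is always admissible.

\begin{remark}
A variable $x_e$ has two possible meanings. As a factor of $x_S$ it stands for the element $e$. As a factor of $x_D$ it stands for the joint $j(e)$. For $e\in F$ only the second meaning is available. So one monomial can describe different independent sets for different flats, and the next lemma says that this does no harm.
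\end{remark}

\begin{lemma}\label{lem:mono}
Let $F\subseteq G$ be flats, and let $m$ be $G$-admissible.
\begin{enumerate}
\item[(a)] Every divisor $m'$ of $m$ is $G$-admissible, and $Z_G(m')\subseteq Z_G(m)$.
\item[(b)] The monomial $m$ is $F$-admissible, and $Z_F(m)\subseteq Z_G(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=x_Sx_D$ as in Definition~\ref{def:adm} for the flat $G$, and put $A=S\cup(G\cap R)$. Condition (A3) says that $j$ is injective on $D$ and that $S\cup j(D)$ is independent in $M/G$.

(a) It is enough to treat $m'=m/x_e$. If $e\in D$, remove $e$ from $D$. This leaves $A$ unchanged. If $e\in S\setminus D$, remove $e$ from $S$. Then $D\subseteq T(A\setminus e)$ by \eqref{eq:greedy}. In both cases (A3) is inherited, and the flat shrinks.

(b) Put
$$D_0=D\cap(G\setminus F),\qquad S'=S\cup D_0,\qquad D'=D\setminus D_0.$$
The sets $S$ and $D_0$ are disjoint, so $m=x_{S'}x_{D'}$. Clearly $S'\subseteq R\setminus F$. The set $A'=S'\cup(F\cap R)$ satisfies $D'\subseteq A'\subseteq A$, so $D'\subseteq T(A')$ by \eqref{eq:greedy}.

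It remains to check (A3). We have $r(G\cup j(D_0))=r(G)+|D_0|$, so $D_0$ is independent in $M/F$ by (F3). The set $S\cup j(D')$ is independent in $M/G$. Since $F\cup D_0\subseteq G$, it is also independent in $M/(F\cup D_0)$. Therefore
$$r\big(F\cup S'\cup j(D')\big)=r(F)+|D_0|+|S|+|D'|=r(F)+|S'|+|D'|.$$
Finally, $F\cup S'\cup j(D')\subseteq G\cup S\cup j(D)$, which gives the inclusion of flats.
\end{proof}

Next we show that the admissible monomials reduce the $h$-vector of $M/F$ to $h$-vectors of contractions of $M|X$.

\begin{lemma}\label{lem:count}
For every flat $F$,
$$h(M/F)=\sum_m t^{\deg m}\,h\big((M|X)/(Z_F(m)\cap X)\big),$$
where $m$ runs over the $F$-admissible monomials.
\end{lemma}

\begin{proof}
The set $X\cup J$ is spanning, so Lemma~\ref{lem:expand} gives
\begin{equation}\label{eq:first}
h(M/F)=\sum_S t^{|S|}\,h(N_S),\qquad N_S=(M/(F\cup S))|(X\cup J).
\end{equation}
Here $S$ runs over the subsets of $R$ that are independent in $M/F$. Fix such an $S$, and put $W=F\cup S$ and $A=S\cup(F\cap R)$.

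For each component $K$ of $A$ we have $A_K\subseteq\cl(X\cup K)$. Since $J$ is independent in $M/X$, the set $T_K=T(A)\cap A_K$ is a basis of $A_K$ in $M/X$. By \eqref{eq:par}, the set $A_K$ together with any one joint of $K$ spans all of $K$. Hence $|T_K|$ is $|K|-1$ or $|K|$. Call $K$ \newword{open} if $K\cap F=\emptyset$ and $|T_K|=|K|-1$. Let $J_0$ consist of one joint from each open component.

A component that meets $F$ or $J_0$ lies in $\cl(W\cup J_0)$, by \eqref{eq:par}. Any other component has $|T_K|=|K|$, so it lies in $\cl(X\cup A)$. Thus $X\cup J_0$ spans $N_S$, and Lemma~\ref{lem:expand} gives
$$h(N_S)=\sum_I t^{|I|}\,h\big((M/(W\cup I))|(X\cup J_0)\big).$$
Here $I$ runs over the subsets of $J\setminus J_0$ that are independent in $M/W$.

We claim that each $j\in J_0$ is a loop or a coloop of $(M/(W\cup I))|(X\cup J_0)$. Let $K$ be the component of $j$. If $I$ meets $K$, then $j$ is a loop by \eqref{eq:par}. Suppose that $I\cap K=\emptyset$. Since $K$ is open, the set $X\cup W\cup(J\setminus K)$ has rank at most
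$$r(X)+|J\setminus K|+|T_K|=r(E)-1.$$
It becomes spanning when $j$ is added, so it does not span $j$. It contains $W$, $I$, $X$ and $J_0\setminus j$. Hence $j$ is a coloop, and the claim holds.

We may therefore delete $J_0$. Applying Lemma~\ref{lem:mod}, we get
\begin{equation}\label{eq:second}
h(N_S)=\sum_I t^{|I|}\,h\big((M|X)/(\cl(W\cup I)\cap X)\big).
\end{equation}

It remains to match the sets $I$ with the sets $D\subseteq T(A)$ that satisfy (A3). If a component $K$ meets $F$, then its joints are loops of $M/W$. In that case no $I$ meets $K$, and no such $D$ meets $T_K$. For every other component we have $|T_K|=|K\setminus J_0|$, and we choose a bijection $\varphi:T_K\to K\setminus J_0$. By \eqref{eq:par} we have $\cl(W\cup\varphi(e))=\cl(W\cup j(e))$. So
$$\cl(W\cup\varphi(D))=\cl(W\cup j(D)),$$
and $D$ satisfies (A3) exactly when $\varphi(D)$ is independent in $M/W$. Thus $D\mapsto\varphi(D)$ is a size-preserving bijection onto the sets $I$ in \eqref{eq:second}, and $\cl(W\cup\varphi(D))=Z_F(x_Sx_D)$. Substituting \eqref{eq:second} into \eqref{eq:first} finishes the proof.
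\end{proof}

The last lemma of this section will give purity.

\begin{lemma}\label{lem:extend}
Assume that $M$ has no coloops. Let $m$ be $F$-admissible, and suppose that $X\cup Z_F(m)$ does not span $M$. Then there is an $e\in R$ such that $mx_e$ is $F$-admissible and
$$Z_F(mx_e)\cap X=Z_F(m)\cap X.$$
\end{lemma}

\begin{proof}
Let $S$, $D$ and $A$ be as in Definition~\ref{def:adm}, and put $Z=Z_F(m)$. Choose a joint $j\notin\cl(X\cup Z)$, and let $K$ be the component of $A$ containing $j$.

First suppose that $A_K\neq\emptyset$. The elements of $R$ are not loops of $M/X$, so there is an $e\in T(A)\cap A_K$. Since $A\subseteq Z$, \eqref{eq:par} gives $j(e)\notin\cl(X\cup Z)$. In particular $e\notin D$. The pair $(S,D\cup e)$ shows that $mx_e$ is admissible, with $Z_F(mx_e)=\cl(Z\cup j(e))$.

Now suppose that $A_K=\emptyset$. Then $j$ is not an end of any element of $A$, and $j\notin F$. So $Z$ is contained in the hyperplane $H=\cl(X\cup(J\setminus j))$. As $j$ is not a coloop, it is an end of some $e\in R$, and then $e\notin H$. Since $A\subseteq H$, we have $T(A\cup e)=T(A)\cup e$. The pair $(S\cup e,D)$ shows that $mx_e$ is admissible, with $Z_F(mx_e)=\cl(Z\cup e)$.

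In both cases $Z'=Z_F(mx_e)$ is spanned by $Z$ and one element outside $\cl(X\cup Z)$. So
$$r(Z')=r(Z)+1\qquad\text{and}\qquad r(X\cup Z')=r(X\cup Z)+1.$$
By modularity, the flats $Z\cap X\subseteq Z'\cap X$ have the same rank. Hence they are equal.
\end{proof}

\section{Nested systems of order ideals}

We can now state the property that is carried through the induction.

\begin{definition}
A \newword{nested system} for $M$ is a family of order ideals $\OO_F$ in a common set of variables, one for each flat $F$, such that:
\begin{itemize}
\item[(N1)] $\sum_{u\in\OO_F}t^{\deg u}=h(M/F)$;
\item[(N2)] every maximal monomial of $\OO_F$ has degree $r(E)-r(F)$;
\item[(N3)] $\OO_G\subseteq\OO_F$ whenever $F\subseteq G$.
\end{itemize}
\end{definition}

Taking $F=\cl(\emptyset)$, we see that a matroid with a nested system satisfies Conjecture~\ref{conj:stanley}. The empty matroid has the nested system $\OO_\emptyset=\{1\}$.

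\begin{proposition}\label{prop:lift}
Let $M$ be a matroid without coloops, and let $(X,J)$ be a framing of $M$. If $M|X$ has a nested system, then so does $M$.
\end{proposition}

\begin{proof}
Let $(\OO'_Y)$ be a nested system for $M|X$, in variables different from the $x_e$ with $e\in R$. For a flat $F$ of $M$, define
$$\OO_F=\big\{\,mu:\ m\text{ is $F$-admissible and }u\in\OO'_{Z_F(m)\cap X}\,\big\}.$$

A divisor of $mu\in\OO_F$ has the form $m'u'$ with $m'\mid m$ and $u'\mid u$. By Lemma~\ref{lem:mono}(a), the monomial $m'$ is admissible and $Z_F(m')\subseteq Z_F(m)$. Then (N3) for $M|X$ gives
$$u'\in\OO'_{Z_F(m)\cap X}\subseteq\OO'_{Z_F(m')\cap X}.$$
So $\OO_F$ is an order ideal. In the same way, Lemma~\ref{lem:mono}(b) gives (N3) for $M$. Property (N1) follows from Lemma~\ref{lem:count} and (N1) for $M|X$.

For (N2), let $mu$ be maximal in $\OO_F$, and put $Z=Z_F(m)$. Then $u$ is maximal in $\OO'_{Z\cap X}$. By (A3), (N2) for $M|X$, and modularity,
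$$\deg(mu)=r(Z)-r(F)+r(X)-r(Z\cap X)=r(X\cup Z)-r(F).$$
If $X\cup Z$ did not span $M$, then Lemma~\ref{lem:extend} would give an $e$ with $mx_eu\in\OO_F$, contrary to maximality. Hence $\deg(mu)=r(E)-r(F)$.
\end{proof}

Combining this with Lemma~\ref{lem:examples}(b) gives the starting point for both theorems.

\begin{corollary}\label{cor:start}
Suppose that $M$ has no loops and no coloops, and has a basis whose fundamental circuits have at most three elements. Then $M$ has a nested system.
\end{corollary}

The product of two pure order ideals in disjoint sets of variables is a pure order ideal. Since $h$ is multiplicative, Conjecture~\ref{conj:stanley} holds for a matroid as soon as it holds for each connected component. It is trivial for a component with one element.

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
Let $X_0\subset\cdots\subset X_d$ be a chain of modular flats with $r(X_i)=i$. If $C$ is a connected component of $M$, then each $X_i\cap C$ is a modular flat of $M|C$, and the rank of $X_i\cap C$ grows by at most one with $i$. So $M|C$ is supersolvable. We may therefore assume that $M$ is connected and has at least two elements. In particular it has no loops and no coloops.

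If $d\le2$, then every circuit has at most three elements, and Corollary~\ref{cor:start} applies. Let $d\ge3$. By Lemma~\ref{lem:conn}, each $M|X_i$ with $i\ge2$ is connected, so it has no coloops. Corollary~\ref{cor:start} gives a nested system for $M|X_2$. For $i\ge3$, the flat $X_{i-1}$ is a modular hyperplane of $M|X_i$. By Lemma~\ref{lem:examples}(a) and Proposition~\ref{prop:lift}, a nested system for $M|X_{i-1}$ gives one for $M|X_i$. Hence $M$ has a nested system.

The last assertion follows because cycle matroids of chordal graphs are supersolvable \cite{St72}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We first note that $\Gamma$ can be built from a single vertex by steps of the following kind.
\begin{quote}
Add a set $U$ of new vertices that induces a connected subgraph. The old neighbors of $U$ form a clique $L$, and some $p\in L$ is adjacent to every vertex of $U$.
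\end{quote}
To glue on a coned graph, first add its apex if the apex is new. Then add the connected components of its remaining new vertices one at a time, with the apex as $p$.

We show by induction on the number of steps that the cycle matroid of every block, other than a single edge, has a nested system. This suffices, because the blocks are the connected components of the cycle matroid. A coned block other than a single edge is covered by Corollary~\ref{cor:start}, with the edges at the apex as the basis.

Consider one step. If $L=\{p\}$, then $U\cup p$ induces a new block, which is coned, and the old blocks do not change. If $|L|\ge2$, then $L$ lies in a unique old block $B$. This block is replaced by the block $B'$ induced on the vertices of $B$ and $U$, and the other blocks do not change. If $B$ is a single edge, then $B'$ is coned with apex $p$. Otherwise $B$ has a nested system by induction. Lemma~\ref{lem:examples}(c) and Proposition~\ref{prop:lift} then give one for $B'$.
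\end{proof}

We finish with an example. Let $M$ be the Fano plane on the points $a,b,c,j,e_1,e_2,e_3$, with lines
$$abc,\quad je_1a,\quad je_2b,\quad je_3c,\quad e_2e_3a,\quad e_1e_3b,\quad e_1e_2c.$$
The line $X=\{a,b,c\}$ is modular. Take $a$ and $b$ as its joints, and write $x$ for the variable of $c$. Corollary~\ref{cor:start} gives
$$\OO'_\emptyset=\{1,x,x^2\},\qquad \OO'_{\{a\}}=\OO'_{\{b\}}=\OO'_{\{c\}}=\{1,x\},\qquad \OO'_X=\{1\}.$$
Now use the framing $(X,\{j\})$ with $e_1<e_2<e_3$, and write $y_i$ for the variable of $e_i$. Table~\ref{tab:fano} lists $\OO_\emptyset$. Its degree sequence is $(1,4,10,13)$, which is the $h$-vector of the Fano plane.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Admissible monomial $m$ & $Z_\emptyset(m)\cap X$ & Monomials of $\OO_\emptyset$\\
\hline
$1,\ y_1,\ y_2,\ y_3$ & $\emptyset$ & $m,\ mx,\ mx^2$\\
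$y_1^2,\ y_2y_3$ & $\{a\}$ & $m,\ mx$\\
$y_2^2,\ y_1y_3$ & $\{b\}$ & $m,\ mx$\\
$y_3^2,\ y_1y_2$ & $\{c\}$ & $m,\ mx$\\
$y_1^2y_2,\ y_1^2y_3,\ y_2^2y_3,\ y_1y_2y_3$ & $X$ & $m$\\
\hline
\end{tabular}
\caption{The pure order ideal of the Fano plane.}
\label{tab:fano}
\end{table}

To see a variable change its meaning, take the flat $F=\{e_2\}$. The $F$-admissible monomials are
$$1,\quad y_1,\quad y_2,\quad y_3,\quad y_1^2,\quad y_1y_3,\quad y_2y_3.$$
Here $y_2$ stands for the joint $j$, because $e_2$ is a loop of $M/F$. The order ideal $\OO_F$ has degree sequence $(1,4,7)$, and it is contained in $\OO_\emptyset$.

\begin{thebibliography}{99}

\bibitem{Bj} A. Bj\"orner: \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge Univ. Press (1992), 226--283.

\bibitem{Br} T. Brylawski: \emph{Modular constructions for combinatorial geometries}, Trans. Amer. Math. Soc. \textbf{203} (1975), 1--44.

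\bibitem{CKV} A. Constantinescu, T. Kahle, M. Varbaro: \emph{Generic and special constructions of pure $O$-sequences}, arXiv:1212.3426.

\bibitem{CS} S. Corry, A. Dochtermann, S. McClain, D. Perkinson, L. Yi: \emph{Cycle systems, coparking functions, and $h$-vectors of matroids}, arXiv:2509.11460.

\bibitem{Bi} P. Cranford, A. Dochtermann, E. Haithcock, J. Marsh, S. Oh, A. Truman: \emph{Biconed graphs, weighted forests, and $h$-vectors of matroid complexes}, Electron. J. Combin. \textbf{28} (2021).

\bibitem{Da} A. Dall: \emph{Internally perfect matroids}, Electron. J. Combin. \textbf{24} (2017).

\bibitem{Tri} J. David, P. Lai, S. Oh, C. Wu: \emph{Triconed graphs, weighted forests, and $h$-vectors of matroid complexes}, preprint (2021).

\bibitem{DKK} J. De Loera, Y. Kemper, S. Klee: \emph{$h$-vectors of small matroid complexes}, Electron. J. Combin. \textbf{19} (2012), P14.

\bibitem{Reg} A. Dochtermann, E. Huang, K. Mawhinney, S. Oh, Y. Xu: \emph{Matroids with cycle systems are regular}, arXiv:2609.13361.

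\bibitem{Do} T. A. Dowling: \emph{A class of geometric lattices based on finite groups}, J. Combin. Theory Ser. B \textbf{14} (1973), 61--86.

\bibitem{HSZ} H. T. H\`a, E. Stokes, F. Zanello: \emph{Pure $O$-sequences and matroid $h$-vectors}, Ann. Comb. \textbf{17} (2013), 495--508.

\bibitem{HLO} A. He, P. Lai, S. Oh: \emph{The $h$-vector of a positroid is a pure $O$-sequence}, arXiv:2112.05243.

\bibitem{KS} S. Klee, J. A. Samper: \emph{Lexicographic shellability, matroids and pure order ideals}, arXiv:1406.1951.

\bibitem{Ko} W. Kook: \emph{The $h$-vector of coned graphs}, Appl. Math. Lett. \textbf{24} (2011), 528--532.

\bibitem{Me} C. Merino: \emph{The chip firing game and matroid complexes}, Discrete Math. Theor. Comput. Sci. Proc. AA (2001), 245--255.

\bibitem{MNRV} C. Merino, S. D. Noble, M. Ram\'{\i}rez-Ib\'a\~nez, R. Villarroel-Flores: \emph{On the structure of the $h$-vector of a paving matroid}, arXiv:1008.2031.

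\bibitem{Oh} S. Oh: \emph{Generalized permutohedra, $h$-vector of cotransversal matroids and pure $O$-sequences}, arXiv:1005.5586.

\bibitem{Oh26} S. Oh: \emph{Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors}, arXiv:2609.17446.

\bibitem{Ox} J. G. Oxley: ``Matroid Theory'', second edition, Oxford Univ. Press (2011).

\bibitem{Sch} J. Schweig: \emph{On the $h$-vector of a lattice path matroid}, Electron. J. Combin. \textbf{17} (2010), N3.

\bibitem{St72} R. P. Stanley: \emph{Supersolvable lattices}, Algebra Universalis \textbf{2} (1972), 197--217.

\bibitem{St77} R. P. Stanley: \emph{Cohen--Macaulay complexes}, in: Higher Combinatorics, Reidel (1977), 51--62.

\bibitem{Te} H. Terao: \emph{Modular elements of lattices and topological fibration}, Adv. Math. \textbf{62} (1986), 135--154.

\end{thebibliography}

\end{document}
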